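\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\title[Strichartz estimates on irrational tori]
{A short proof of the $L^4$ Strichartz estimate on two-dimensional irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Strichartz estimate of Wang
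and Xiong for the dispersion $n_1^2+\alpha n_2^2$ on $\T^2$. We obtain it
without the factor $\log\#S$, and with explicit constants on every time
interval. The framework is the entropy maximum principle of Lai--Xu and
Oliveira--Ramos. The longest step in those papers, the analysis of
approximate rectangles, is replaced by one observation: the error
attached to an arbitrary parallelogram is proportional to its time
frequency, so integration in time makes it summable. No time weight,
counting of near resonances, incidence theorem or singular integral is
needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Write $\T=\R/2\pi\Z$. We give $\T^2$ total measure one and use Lebesgue
measure in time. For $\alpha>0$ and finitely supported
$f:\Z^2\to\mathbb C$, put
\[
 E_\alpha f(t,x)=\sum_{n\in\Z^2}f(n)e^{i(n\cdot x+tQ_\alpha(n))},
 \qquad Q_\alpha(n)=n_1^2+\alpha n_2^2 .
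\]
The entropy of $f$ is
\[
 \mathsf H(f)=\sum_{n:\,f(n)\ne0}p(n)\log\frac1{p(n)},
 \qquad p(n)=\frac{|f(n)|^2}{\|f\|_{\ell^2}^2}.
\]

\begin{theorem}\label{thm:main}
Let $\alpha,T>0$ and $M=T+8/\min\{1,\alpha\}$. Every finitely supported
$f:\Z^2\to\mathbb C$ satisfies
\begin{equation}\label{eq:main}
 \|E_\alpha f\|_{L^4([0,T]\times\T^2)}^4
 \le\bigl(T+4M\,\mathsf H(f)\bigr)\|f\|_{\ell^2}^4 .
\end{equation}
\end{theorem}

Take $T=2\pi$. Since $M$ is nonincreasing in $\alpha$ and $\log3>1$, we
recover the main theorem of Wang and Xiong, who write $\log\#S$ for
$\log(2+\#S)$.

\begin{corollary}[{\cite[Theorem~1.1]{WX}}]\label{cor:WX}
Let $I=[\alpha_-,\alpha_+]\Subset(0,\infty)$ and
$C_I=8\pi+32/\min\{1,\alpha_-\}$. If $\alpha\in I$ and $f$ is supported
in a finite nonempty set $S\subset\Z^2$, then
\[
 \|E_\alpha f\|_{L^4([0,2\pi]\times\T^2)}^4
 \le C_I\bigl(1+\mathsf H(f)\log(2+\#S)\bigr)\|f\|_{\ell^2}^4 .
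\]
\end{corollary}

As $\mathsf H(f)\le\log\#S$, the loss in the $L^4$ norm given by
\eqref{eq:main} is $(\log(2+\#S))^{1/4}$. This order is optimal for
$\alpha=1$; see \cite{HK}.

\begin{remark}[Other flat tori]
The proof does not use that $Q_\alpha$ is diagonal. It applies to any
positive definite quadratic form $Q$ on $\R^2$, with $\min\{1,\alpha\}$
replaced by the least eigenvalue of $Q$.
\end{remark}

\subsection{Background and related developments}

For frequencies of size at most $N$, the $L^4$ estimate with loss
$N^\varepsilon$ is due to Bourgain \cite{Bourgain} on the square torus
and to Bourgain and Demeter \cite{BD} on irrational tori. Herr and Kwak
\cite{HK} found the sharp loss for $\alpha=1$ by means of the
Szemer\'edi--Trotter theorem, and their method was extended to integral
quadratic forms in \cite{LSW,Xia}. Wang and Xiong \cite{WX} reached all
$\alpha>0$. Their proof of Corollary~\ref{cor:WX} uses a time weight to
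pass to approximate rectangles, incidence bounds for each aspect ratio,
and an iterated localization controlled by entropy.

Lai and Xu \cite{LX} and Oliveira and Ramos \cite{OR} then proved sharp
$\ell^2$ decoupling for the paraboloid in $\R^3$ by a variational
argument. Their entropy inequalities are the closest earlier work. In
particular, \cite[Theorem~1.3]{OR}, applied to exponentials on
$\R\times\T^2$ with a band-limited time weight, already gives
\eqref{eq:main} up to constants depending on $\alpha$ and $T$. We
therefore claim no novelty for the order of the bound. Our purpose is to
simplify its proof.

For exact rectangles the variational argument is brief. Most of the work
in both papers goes into the error produced by approximate rectangles.
Oliveira and Ramos assume an angle condition on the interacting
frequencies, under which taking absolute values can lose a logarithm
\cite[Remark~3.2]{OR}. They recover it by decomposing the plane into
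strips, removing a truncation, and comparing the error with a commutator
of the discrete Hilbert transform \cite[Sections~3.2 and~4]{OR}. Lai and
Xu prove an estimate for Gram matrices whose rows carry reflections
\cite[Section~3]{LX}.

The proof below needs neither construction, and it also omits the
preliminary passage to approximate rectangles. It relies on the exact
Schr\"odinger phases, so it does not reprove the decoupling theorems of
\cite{LX,OR}.

\subsection{Overview of the proof}

Fix $\alpha$ and $T$. Lengths, orthogonality and operator norms in $\R^2$
will refer to
\[
 \ip uv=u_1v_1+\alpha u_2v_2,\qquad |u|^2=\ip uu=Q_\alpha(u).
\]
A triple $(a,u,v)\in(\Z^2)^3$ determines a parallelogram, possibly
degenerate, whose vertices we always call
\[
 a,\qquad b=a+u,\qquad c=a+u+v,\qquad d=a+v .
\]
Its time frequency is $|a|^2-|b|^2+|c|^2-|d|^2=2\ip uv$. Expanding the
fourth power and integrating gives
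\begin{equation}\label{eq:energy}
 \cE(f):=\|E_\alpha f\|_{L^4([0,T]\times\T^2)}^4=\sum_{a,u,v}w,
 \qquad
 w=f(a)\overline{f(b)}f(c)\overline{f(d)}\,K(\ip uv),
\end{equation}
where
\begin{equation}\label{eq:K}
 K(s)=\int_0^Te^{2its}\,dt,\qquad K(0)=T,\qquad
 |sK(s)|=|\sin(Ts)|\le1 .
\end{equation}
The theorem rests on the following lower bound.

\begin{proposition}\label{prop:key}
If $f$ is finitely supported, $\|f\|_{\ell^2}=1$ and $z\in\R^2$, then
\begin{equation}\label{eq:key}
 \re\sum_{a,u,v}w\,\ip{a-z}{c-z}\ge-2MV,
 \qquad\text{where }V=\sum_n|n-z|^2|f(n)|^2 .
\end{equation}
\end{proposition}

In Section~\ref{sec:main} we deduce that only a single Fourier mode can
maximize $\cE-C\mathsf H$ on the unit sphere when $C>4M$. This gives
Theorem~\ref{thm:main}.

In Section~\ref{sec:key} we split the left side of \eqref{eq:key} into
two sums of squares and a remainder. The remainder carries the factor
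$|\ip uv|/(|u||v|)$, and the time integral $K$ cancels its numerator.
What is left is the kernel $1/(|u||v|)$, which no longer depends on the
angle between $u$ and $v$. We can therefore sum over all parallelograms,
resonant or not. The only counting fact required is that the boundary of
$[-j,j]^2$ contains $8j$ lattice points.

\subsection{Acknowledgments}

The variational argument of Section~\ref{sec:main} and the extraction of
squares by projections are due to \cite{LX,OR}; we reproduce them with
full proofs. Summing first over the shorter side also appears in both
papers. The step added here is Lemma~\ref{lem:cancel}, together with its
use on all parallelograms at once. Dividing a multiplier by the time
frequency is the familiar normal form device; see \cite{Shatah} and, for
the planar cubic Schr\"odinger equation, \cite{CKSTT}.
Lemma~\ref{lem:sum} is a lattice version of the quadrilinear case of an
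inequality of Brown \cite{Brown}. None of the cited results is used as an
input.

\section{Proof of the main theorem}\label{sec:main}

Here we derive Theorem~\ref{thm:main} from Proposition~\ref{prop:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a finite nonempty set $S\subset\Z^2$ and a number $C>4M$. The
function $\cE-C\mathsf H$ is continuous on the unit sphere of
$\ell^2(S)$, so it attains its maximum at some $f$. Put
\[
 p(n)=|f(n)|^2,\qquad z=\sum_np(n)\,n,\qquad V=\sum_np(n)|n-z|^2 .
\]
For a unit vector $e\in\R^2$ and small real $s$, define
\[
 y_n=\ip e{n-z},\qquad f_s(n)=f(n)\sqrt{1+sy_n}\qquad(n\in S).
\]
Since $\sum p(n)y_n=0$, the function $f_s$ stays on the unit sphere. It
has the same support as $f$, and $(-r\log r)''=-1/r$ gives
\begin{equation}\label{eq:H2}
 \frac{d^2}{ds^2}\mathsf H(f_s)\Big|_{s=0}=-\sum_np(n)y_n^2 .
\end{equation}

Replacing $f$ by $f_s$ multiplies each nonzero term $w$ of
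\eqref{eq:energy} by $\sqrt{XY}$, where
\[
 X=(1+sy_a)(1+sy_c),\qquad Y=(1+sy_b)(1+sy_d).
\]
As $y_a+y_c=y_b+y_d$, we have $X-Y=O(s^2)$, and hence
$\sqrt{XY}=\frac12(X+Y)+O(s^4)$. Thus
\begin{equation}\label{eq:E2}
 \frac{d^2}{ds^2}\cE(f_s)\Big|_{s=0}
 =\sum_{a,u,v}w\,(y_ay_c+y_by_d)=2\re\sum_{a,u,v}w\,y_ay_c .
\end{equation}
The last equality holds because the relabeling
$(a,b,c,d)\mapsto(b,a,d,c)$ turns $w$ into $\overline w$.

At a maximum, the second derivative is nonpositive. Sum \eqref{eq:H2} and
\eqref{eq:E2} over the two vectors $e$ of an orthonormal basis, and apply
Proposition~\ref{prop:key}:
\[
 0\ge2\re\sum_{a,u,v}w\,\ip{a-z}{c-z}+CV\ge(C-4M)V .
\]
Hence $V=0$, and $f$ is supported at one point. Then $\cE(f)=T$ and
$\mathsf H(f)=0$, so $\cE\le T+C\mathsf H$ on the whole unit sphere.
Letting $C\downarrow4M$ and using homogeneity proves \eqref{eq:main}.
\end{proof}

\section{Projection and remainder estimates}\label{sec:key}

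It remains to prove Proposition~\ref{prop:key}. For
$u\in\Z^2\setminus\{0\}$ choose a unit vector $\nu_u$ orthogonal to $u$,
and let $\nu_0=0$. Define
\[
 P_uy=\ip y{\nu_u}\nu_u,\qquad R_{u,v}=\mathrm{Id}-P_u-P_v .
\]

\subsection{The remainder}

Write $|u|_\infty=\max\{|u_1|,|u_2|\}$ and $m=\min\{1,\alpha\}$, so that
$|u|\ge\sqrt m\,|u|_\infty$. Let
\[
 k(u,v)=
 \begin{cases}
  \bigl(m|u|_\infty|v|_\infty\bigr)^{-1},&u\ne0\text{ and }v\ne0,\\
  T,&\text{otherwise}.
 \end{cases}
\]

\begin{lemma}\label{lem:cancel}
For all $u,v\in\Z^2$ we have $\|R_{u,v}\|\,|K(\ip uv)|\le k(u,v)$.
\end{lemma}

\begin{proof}
If $u=0$ or $v=0$, then $R_{u,v}$ is an orthogonal projection and
$K(0)=T$. Otherwise $R_{u,v}$ is a self-adjoint map of the plane with
trace zero. Its eigenvalues are then $\pm\|R_{u,v}\|$, so it multiplies
every length by $\|R_{u,v}\|$. Since
$R_{u,v}u=u-P_vu=\ip uv\,v/|v|^2$, it follows that
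\[
 \|R_{u,v}\|=\frac{|\ip uv|}{|u|\,|v|}.
\]
Now use $|sK(s)|\le1$ with $s=\ip uv$.
\end{proof}

\begin{lemma}\label{lem:sum}
For finitely supported $F,G:\Z^2\to[0,\infty)$,
\[
 \sum_{a,u,v}k(u,v)\,G(a)F(b)G(c)F(d)
 \le2M\|F\|_{\ell^2}^2\|G\|_{\ell^2}^2 .
\]
\end{lemma}

\begin{proof}
The summand is symmetric in $u$ and $v$, so the sum is at most twice its
part with $|u|_\infty\le|v|_\infty$. By $2xy\le x^2+y^2$,
\[
 2\sum_aG(a)F(a+v)\cdot F(a+u)G(a+u+v)
 \le\sum_n\bigl(G(n)^2F(n+v)^2+F(n)^2G(n+v)^2\bigr).
\]
The right side does not depend on $u$, and its sum over $v$ is
$2\|F\|_{\ell^2}^2\|G\|_{\ell^2}^2$. It remains to note that, for $v\ne0$,
\[
 \sum_{u:\,|u|_\infty\le|v|_\infty}k(u,v)
 =T+\sum_{j=1}^{|v|_\infty}\frac{8j}{m\,j\,|v|_\infty}
 =T+\frac8m=M,
\]
while for $v=0$ this sum equals $T\le M$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Insert $\mathrm{Id}=P_u+P_v+R_{u,v}$ into the inner product in
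\eqref{eq:key}. For fixed $u$, put
\[
 h_u(n)=f(n)\overline{f(n+u)}\,\ip{n-z}{\nu_u}.
\]
Since $c=d+u$, we have $\ip{c-z}{\nu_u}=\ip{d-z}{\nu_u}$. Therefore
\begin{align*}
 \sum_{a,v}w\,\ip{P_u(a-z)}{c-z}
 &=\sum_{a,d}h_u(a)\overline{h_u(d)}\,K(\ip u{d-a})\\
 &=\int_0^T\Bigl|\sum_nh_u(n)e^{-2it\ip un}\Bigr|^2dt\ \ge\ 0 .
\end{align*}
So the total contribution of $P_u$ is nonnegative. Exchanging $u$ and $v$
leaves $a$, $c$ and $w$ unchanged, so the same holds for $P_v$.

For the remainder, take $F(n)=|f(n)|$ and $G(n)=|n-z|\,|f(n)|$. Then
$\|F\|_{\ell^2}^2=1$ and $\|G\|_{\ell^2}^2=V$, and
Lemmas~\ref{lem:cancel} and~\ref{lem:sum} give
\[
 \Bigl|\sum_{a,u,v}w\,\ip{R_{u,v}(a-z)}{c-z}\Bigr|
 \le\sum_{a,u,v}k(u,v)\,G(a)F(b)G(c)F(d)\le2MV .
\]
This proves \eqref{eq:key}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
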